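\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Chen's $L^2$ estimate for the $\bar{\partial}$-equation]
{A short proof of Chen's $L^2$ estimate for the $\bar{\partial}$-equation on ${\mathbb C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.-Y. Chen showed that a Hardy-Sobolev type inequality on ${\mathbb C}^n$ implies an $L^2$ estimate for the $\bar{\partial}$-equation. We prove this theorem by writing down the Fourier transform of the solution, so that no a priori estimate for forms, Hilbert space adjoint or density lemma is needed. The argument lowers the constant from $2\sqrt2$ to $2$, which is optimal in top degree, and does not require the data to be square integrable. One hypothesis in Chen's Hartogs type extension theorem can then be dropped as well.
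\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Hardy and Sobolev control a function by its gradient. On ${\mathbb C}^n={\mathbb R}^{2n}$, both have the shape
\begin{equation}\label{eq:HS}
\left[\int_{{\mathbb C}^n}|\phi|^\alpha\omega\right]^{1/\alpha}\le\left[\int_{{\mathbb C}^n}|\nabla\phi|^2\right]^{1/2},\qquad \phi\in C_0^\infty({\mathbb C}^n,{\mathbb R}),
\end{equation}
with an exponent $1\le\alpha<\infty$ and a measurable weight $\omega$ that is positive a.e. For $n>1$, Hardy's inequality corresponds to
\begin{equation}\label{eq:Hardy}
\alpha=2,\qquad \omega=(n-1)^2|z|^{-2},
\end{equation}
and Sobolev's inequality to
\begin{equation}\label{eq:Sobolev}
\alpha=\frac{2n}{n-1},\qquad \omega=c_n>0.
\end{equation}
Our subject is the first and leading theorem of Chen's paper \cite{Chen17}, which turns \eqref{eq:HS} into an existence theorem for $\bar\partial$.

Write $(p,q)$ forms as $v=\sum'_{I,J}v_{I,J}\,dz^I\wedge d\bar z^J$, with increasing multi-indices $I,J$. The monomials $dz^I\wedge d\bar z^J$ are taken to be orthonormal, and $\|\cdot\|_s$ is the norm of $L^s({\mathbb C}^n)$. With $1/\alpha+1/\alpha'=1$, put
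$$
\|v\|_*^2={\sum}'_{I,J}\,\|\omega^{-1/\alpha}v_{I,J}\|_{\alpha'}^2 .
$$
Thus $\|v\|_*$ is the norm called $\|v\|_{\omega^{-\alpha'/\alpha},\alpha'}$ in \cite{Chen17}. A domain in ${\mathbb C}^n$ is a \emph{holomorphic cylinder} if it is biholomorphic to ${\mathbb C}\times{\mathbb D}^{n-1}$, where ${\mathbb D}=\{t\in{\mathbb C}:|t|<1\}$. Derivatives are taken in the sense of distributions.

\begin{theorem}[cf. \cite{Chen17}, Theorem 1.1]\label{th:main}
Assume \eqref{eq:HS}. Let $v$ be a locally integrable $(p,q)$ form on ${\mathbb C}^n$, $q\ge1$, with $\bar\partial v=0$ and $\|v\|_*<\infty$. Then $v=\bar\partial u$ for a $(p,q-1)$ form $u$ such that
\begin{equation}\label{eq:main}
\|u\|_2\le 2\,\|v\|_* .
\end{equation}
When $n>1$ and $(p,q)=(0,1)$, the function $u$ vanishes on each component of\/ ${\mathbb C}^n\setminus\operatorname{supp}v$ that contains a holomorphic cylinder.
\end{theorem}

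\begin{remark}
In \cite{Chen17} the constant is $2\sqrt2$, and $v$ is also required to be in $L^2$. The vanishing is stated there for ``the unbounded component'' of\/ ${\mathbb C}^n\setminus\operatorname{supp}v$. A cylinder is unbounded by Liouville's theorem, so if there is only one unbounded component, it is the one above. If there are several, the component containing the cylinder is the one treated by the proof in \cite{Chen17}, and $u$ need not vanish on the others (see the Appendix).
\end{remark}

The theorem has the following application to Hartogs extension across sets that may be unbounded.

\begin{corollary}[cf. \cite{Chen17}, Corollary 1.2]\label{cor:Hartogs}
Let $n>1$, let $E$ be a closed subset of a domain $\Omega\subset{\mathbb C}^n$, and write $E_r=\{z\in{\mathbb C}^n:d(z,E)\le r\}$. Suppose that, for some $r>0$,
\begin{enumerate}
\item $\Omega\setminus E$ is connected;
\item $E_r\subset\Omega$;
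\item some holomorphic cylinder is disjoint from $E_r$.
\end{enumerate}
Then a holomorphic function $f$ on $\Omega\setminus E$ extends holomorphically to $\Omega$ as soon as
$$
f\in L^{2n/(n+1)}(E_r\setminus E_{r/2})\qquad\text{or}\qquad |z|f\in L^2(E_r\setminus E_{r/2}).
$$
\end{corollary}

In the first alternative, \cite{Chen17} assumes in addition that $f\in L^2(E_r\setminus E_{r/2})$.

Chen returned to the estimate in \cite[Theorem 2.1]{Chen22}, where he obtained the constant $2$ for $\alpha=2$, $p=0$ and $v\in L^2$. Chen and Xiong \cite[Proposition 2.3]{ChenXiong} treated $(0,1)$ forms and Hardy weights by means of the Morrey-Kohn-H\"ormander formula. These two arguments and the original one are the proofs known to us, and all three follow H\"ormander's method \cite{Hormander}. One proves an a priori inequality for test forms, extends it to $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ by quoting the density lemma for the graph norm, splits forms along $\operatorname{Ker}\bar\partial$ and its orthogonal complement, and finally obtains $u$ by duality.

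Our proof omits the first three steps and applies duality only to scalar test functions. It rests on the fact that the two hypotheses on $v$ can be used separately. The condition $\|v\|_*<\infty$ gives $\widehat v/|\zeta|\in L^2$, one coefficient at a time and with no reference to $\bar\partial$. The condition $\bar\partial v=0$ lets us divide $\widehat v(\zeta)$ by the symbol of $\bar\partial$, one frequency at a time and with no reference to $\omega$. This symbol has length $|\zeta|/2$, and \eqref{eq:main} follows from Plancherel's theorem.

The tools are all classical. The Fourier approach to the Cauchy-Riemann system, and the cut-off argument that leads from it to Hartogs' theorem, go back to Ehrenpreis \cite{Ehrenpreis}. Inverting exterior differentiation on the Fourier side is familiar from Hodge theory on ${\mathbb R}^n$ (see e.g. \cite{Troyanov}). The first step below uses the usual regularization of $|\phi|$, and the usual description of the homogeneous Sobolev space $\dot H^{-1}$ by divergences of $L^2$ fields. For the vanishing statement we keep Chen's argument, with the mean value inequality in place of Fubini's theorem.

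Section 2 contains the proofs of Theorem \ref{th:main} and Corollary \ref{cor:Hartogs}. The Appendix, which is not needed for them, discusses the sharpness of the two conclusions of the theorem.

\section{The $\bar{\partial}$-equation in ${\mathbb C}^n$ and Hartogs extension}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the unitary Fourier transform of ${\mathbb R}^{2n}$, with kernel $(2\pi)^{-n}\exp(-i\operatorname{Re}\sum z_j\bar\zeta_j)$, and apply it to forms coefficientwise.

(1) We first show that $\widehat v$ has locally integrable coefficients and
\begin{equation}\label{eq:key}
\big\|\,\widehat v/|\zeta|\,\big\|_2\le\|v\|_* .
\end{equation}
Inequality \eqref{eq:HS} also holds for complex-valued $\phi\in C_0^\infty$: apply it to the real test function $\sqrt{|\phi|^2+\varepsilon^2}-\varepsilon$, whose gradient has length at most $|\nabla\phi|$, and let $\varepsilon\downarrow0$. Let $f$ be a coefficient of $v$, and put $M=\|\omega^{-1/\alpha}f\|_{\alpha'}$. H\"older's inequality gives
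$$
\left|\int f\phi\right|\le M\|\omega^{1/\alpha}\phi\|_\alpha\le M\|\nabla\phi\|_2,\qquad\phi\in C_0^\infty .
$$
So $\nabla\phi\mapsto-\int f\phi$ is a functional of norm at most $M$ on a subspace of $L^2({\mathbb R}^{2n},{\mathbb C}^{2n})$. By the Riesz representation theorem it equals $\int X\cdot\nabla\phi$ for a vector field $X$ with $\|X\|_2\le M$. This means that $f=\operatorname{div}X$. Hence $f$ is a tempered distribution, $\widehat f$ is a function, and $|\widehat f|\le|\zeta|\,|\widehat X|$. Therefore $\|\widehat f/|\zeta|\|_2\le M$. Squaring and summing over the coefficients, we get \eqref{eq:key}.

(2) The Fourier transform turns $\bar\partial$ into exterior multiplication by
$$
a=\frac i2\sum_{j=1}^n\zeta_j\,d\bar z_j,\qquad |a|=\frac{|\zeta|}2 .
$$
Thus $a\wedge\widehat v=0$ for a.e. $\zeta\ne0$. At such a point, complete $e_1=a/|a|$ to an orthonormal basis $e_1,\dots,e_n$ of the $(0,1)$ covectors, and expand $\widehat v$ in the orthonormal monomials $e^J\wedge dz^I$. Since $e_1\wedge\widehat v=0$, every monomial that occurs begins with $e_1$. Deleting this factor and dividing by $|a|$, we obtain a $(p,q-1)$ covector $h$ with
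$$
a\wedge h=\widehat v,\qquad |h|=2|\widehat v|/|\zeta| .
$$
It depends measurably on $\zeta$, because $h=|a|^{-2}A^*\widehat v$, where $A$ is the matrix of $a\wedge{}$. By \eqref{eq:key}, $\|h\|_2\le2\|v\|_*$. The $L^2$ form $u$ defined by $\widehat u=h$ therefore satisfies $\bar\partial u=v$ and \eqref{eq:main}.

(3) Let $(p,q)=(0,1)$, and let $\Phi$ map ${\mathbb C}\times{\mathbb D}^{n-1}$ biholomorphically onto a cylinder in a component $W$ of ${\mathbb C}^n\setminus\operatorname{supp}v$. On $W$ we have $\bar\partial u=0$, so $u$ is holomorphic there. Hence $g=(u\circ\Phi)\det\Phi'$ is holomorphic, and $\int|g|^2\le\|u\|_2^2$ by a change of variables. Every point $w$ of ${\mathbb C}\times{\mathbb D}^{n-1}$ is the center of polydiscs $P\subset{\mathbb C}\times{\mathbb D}^{n-1}$ of arbitrarily large volume $|P|$, and the mean value inequality gives $|g(w)|^2\le\|u\|_2^2/|P|$. So $g=0$. Thus $u$ vanishes on the cylinder, and then on $W$ by the identity theorem.
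\end{proof}

The choices \eqref{eq:Hardy} and \eqref{eq:Sobolev} give at once

\begin{corollary}
Let $n>1$, $q\ge1$, and let $v$ be a locally integrable $\bar\partial$-closed $(p,q)$ form on ${\mathbb C}^n$. Then $\bar\partial u=v$ has a solution with
$$
\|u\|_2\le\min\left\{\frac2{n-1}\,\big\||z|v\big\|_2,\ C_n\|v\|_{2n/(n+1)}\right\}
$$
whenever this minimum is finite.
\end{corollary}

The same two choices reduce Corollary \ref{cor:Hartogs} to the next statement, which we deduce from Theorem \ref{th:main} as in \cite[Section 2]{Chen17}.

\begin{theorem}
Assume \eqref{eq:HS}, and let $\Omega,E,r$ be as in Corollary \ref{cor:Hartogs}. Every holomorphic function $f$ on $\Omega\setminus E$ with $\omega^{-1/\alpha}f\in L^{\alpha'}(E_r\setminus E_{r/2})$ extends holomorphically to $\Omega$.
\end{theorem}

\begin{proof}
We may suppose that $E\ne\emptyset$. The Lipschitz function
$$
\chi=\min\big\{1,\max\{0,\,2d(\cdot,E)/r-1\}\big\}
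$$
is $0$ on $E_{r/2}$ and $1$ outside $E_r$. Extend $\chi f$ by zero over $E$. Define $v=\bar\partial(\chi f)=f\bar\partial\chi$ on $\Omega$, and $v=0$ on ${\mathbb C}^n\setminus E_r$. These two open sets cover ${\mathbb C}^n$ and the definitions agree on their intersection, so $v$ is a locally bounded $\bar\partial$-closed form on ${\mathbb C}^n$. Almost everywhere, $|v|\le2|f|/r$ on $E_r\setminus E_{r/2}$ and $v=0$ off this set. Hence $\|v\|_*<\infty$.

Let $u$ be the solution given by Theorem \ref{th:main}. Then $F=\chi f-u$ is holomorphic on $\Omega$, and $u=0$ on the component $W$ of ${\mathbb C}^n\setminus E_r$ that contains the given cylinder. The boundary of $W$ is nonempty and lies in $E_r\subset\Omega$. So $W\cap\Omega$ is a nonempty open subset of $\Omega\setminus E$, and $F=f$ on it. As $\Omega\setminus E$ is connected, $F$ extends $f$.
\end{proof}

\section{Appendix}

1. \emph{For $q=n>1$, the constant $2$ in \eqref{eq:main} is optimal.} Suppose that the estimate holds with a constant $C$ for all $(p,n)$ forms $v\in L^2$ with $\|v\|_*<\infty$. Such forms are automatically closed. Take $v=f\,dz^I\wedge d\bar z_1\wedge\dots\wedge d\bar z_n$. The equation $\bar\partial u=v$ gives $f=\sum_j\partial u_j/\partial\bar z_j$, where $u_1,\dots,u_n$ are, up to sign, coefficients of distinct monomials in $u$. For a real test function $\phi$ we have $|\bar\partial\phi|=|\nabla\phi|/2$, so
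$$
\left|\int f\phi\right|\le\frac12\|u\|_2\|\nabla\phi\|_2\le\frac C2\,\|\omega^{-1/\alpha}f\|_{\alpha'}\|\nabla\phi\|_2 .
$$
Take the supremum over all $f$ with $\|\omega^{-1/\alpha}f\|_{\alpha'}\le1$; by truncation, those in $L^2$ suffice. We obtain $\|\omega^{1/\alpha}\phi\|_\alpha\le(C/2)\|\nabla\phi\|_2$. Thus $C\ge2$ whenever the constant $1$ in \eqref{eq:HS} is best possible, as it is for Hardy's weight \eqref{eq:Hardy}.

\medskip

2. \emph{The solution need not vanish on every unbounded component.} Let $n>1$, and write $z=(t,y)\in{\mathbb R}\times{\mathbb R}^{2n-1}$ with $t=\operatorname{Re}z_1$. Choose a smooth function $\kappa$ that equals $1$ on $(-\infty,1]$, equals $0$ on $[2,\infty)$, and has $\kappa'<0$ on $(1,2)$. Put
$$
s=e^{t^2}|y|,\qquad u_0=\kappa(s),\qquad v=\bar\partial u_0 .
$$
The function $u_0$ is smooth, and $|\nabla u_0|\le Ce^{t^2}$. For fixed $t$, it is supported in a ball of volume $Ce^{-(2n-1)t^2}$. Hence
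$$
\int_{{\mathbb C}^n}(1+|z|^2)(u_0^2+|v|^2)\le C\int_{\mathbb R}(1+t^2)\,e^{(3-2n)t^2}dt<\infty .
$$
So $v\in L^2$, and $\|v\|_*<\infty$ for the weight \eqref{eq:Hardy}. The complement of $\operatorname{supp}v=\{1\le s\le2\}$ has the two components $\{s<1\}$ and $\{s>2\}$, both unbounded. The second contains the cylinder ${\mathbb C}\times\{|z_2-4|<1\}\times{\mathbb D}^{n-2}$. Since an entire function in $L^2$ is zero, $u_0$ is the only $L^2$ solution of $\bar\partial u=v$. It equals $1$ on the first component.

\end{document}
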